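# Uniqueness and Optimal Recovery in the Completion of Covariance Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a covariance kernel is identified by its values on a band around the diagonal, without assuming stationarity, smoothness or finite rank. The completion is unique if and only if there are no two nonzero functions that lie locally in the unit ball of the reproducing kernel Hilbert space and have supports that are never observed together. This follows from a two-sided estimate for the range of each missing value, which holds with universal constants on every chordal domain and whose logarithmic factor is necessary. For stationary kernels we recover Krein's determinacy criterion. We then find, for every continuous covariance and up to a logarithm, the best accuracy with which it can be recovered from an inexact band. A minimum distance estimator with no tuning parameter attains this accuracy. As an application we obtain the minimax rate, up to logarithms, for estimating analytic covariances from sample path fragments. We also show that the canonical completion from a serrated domain can be estimated with an optimal exponent that does not depend on the number of intervals.

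## 1. Introduction

Suppose that a covariance kernel on $I=[0,1]$ is known only on the band $\Omega_\delta=\{(s,t):|s-t|\le\delta\}$, where $0<\delta<1$. When do these values determine the kernel? If they do not, how large is the ambiguity? If they are known only approximately, how well can the kernel be recovered, and by what method?

The first question has classical answers in two settings. For stationary extensions of a stationary kernel it is the determinacy problem solved by Krein [14]; see [13] for a modern account. For matrices, existence of completions was settled by Dym and Gohberg [10] and Grone et al. [12], and uniqueness can be certified by facial reduction [4, 19]. The first theory depends on translation invariance and the second on finite dimension.

Neither is available in the statistical problem of *functional fragments*, where each sample path is seen on a window of length $\delta$. Delaigle and Hall [5] approached it through a Markov model. Descary and Panaretos [8] and Delaigle et al. [6] gave sufficient conditions for identifiability, namely analyticity and linear predictability. Lin, Wang and Zhong [15] studied estimation within families assumed to be identifiable. We know of no minimax lower bound that reflects the cost of extrapolating beyond the band.

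The closest work is that of Waghmare and Panaretos [21], who treat *serrated* domains, that is, finite unions of squares along the diagonal. On such domains they construct a canonical completion, describe all completions and characterise uniqueness. Their method adds one square at a time, and on a band it gives only a sufficient condition for uniqueness. The exponent in their rate of estimation decays geometrically with the number of squares. In [22] they study canonical completions on bands, and express uniqueness on an arbitrary domain through semidefinite duality. That criterion optimises over all finite dual certificates and does not describe how non-uniqueness arises.

We show that it always arises in one way. Call a function *admissible* if on each window it lies in the unit ball of the reproducing kernel Hilbert space of that window. Admissible functions generate all completions (Section 3). If $f$ and $g$ are admissible and no window meets both supports, the band cannot distinguish a component $f+g$ from a component $f-g$. Our main result, Theorem 4.1, states that this loss of a relative sign accounts for all the ambiguity, up to a logarithm. Necessary and sufficient conditions for uniqueness follow (Section 4).

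The estimate is free of dimension, so it also applies to inexact data. It yields the optimal accuracy of recovery at every covariance (Section 5) and the minimax rate for analytic covariances (Section 6). Section 5 also treats the canonical completion, which remains a natural target when uniqueness fails.

The proof of the main estimate borrows the viewpoint of nest algebras, in which a triangular operator is studied one cut at a time and through its rank-one elements [2, 11, 17]. Measuring the difficulty of estimation by a modulus of continuity follows Donoho and Liu [9]. Exponents given by harmonic measure are familiar from analytic continuation [7, 20], and occur with a similar extremal function in Lu's work on linear models [16]. All proofs are in Section 7.

## 2. Background and Notation

A *domain* on a set $T$ is a symmetric set $\Omega\subset T\times T$ containing the diagonal. A *clique* is a set $J$ with $J\times J\subset\Omega$. As in [21], a function $K_\Omega:\Omega\to\mathbb R$ is a *partial covariance* if its restriction $K_J$ to $J\times J$ is a covariance for every clique $J$. A *completion* is a covariance on $T$ that extends $K_\Omega$, and $\mathscr C(K_\Omega)$ is the convex set of completions.

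The domain is *chordal* if, viewed as a graph, each of its cycles of length at least four has a chord. Any union of squares $I_j\times I_j$ with $I_j$ an interval is chordal, since the two neighbours of the leftmost point of a cycle are adjacent. This includes bands, serrated domains, and the closed nearly serrated domains of [21]. The cliques of $\Omega_\delta$ are the subsets of the *windows* $W_x=[x,x+\delta]$, $0\le x\le1-\delta$. Completions of a continuous partial covariance on $\Omega_\delta$ are continuous.

We write $\mathscr H(K)$ for the reproducing kernel Hilbert space of $K$ and $\mathscr B(K)$ for its unit ball. We put $(f\otimes g)(s,t)=f(s)g(t)$, and write $K\preceq K'$ when $K'-K$ is a covariance. The following facts are standard.

* **(F1)** Every partial covariance on a chordal domain has a completion. See [12] for finite $T$; the general case follows by compactness [22, Section 3].
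* **(F2)** The maximal cliques of a finite chordal graph are the nodes of a tree in which the cliques containing any given point form a subtree [3].
* **(F3)** We have $\mathscr B(K)=\{f:f\otimes f\preceq K\}$, and $\mathscr B(K_J)$ consists of the restrictions to $J$ of the elements of $\mathscr B(K)$. Also $\mathscr B(K+K')\subset\mathscr B(K)+\mathscr B(K')\subset\sqrt2\,\mathscr B(K+K')$ [1]. If $K$ is continuous on $I^2$, then $\mathscr B(K)$ is compact in $C(I)$.
* **(F4)** The operator norm of a positive semidefinite block matrix is at most the sum of the norms of its diagonal blocks. The same holds for the Hilbert–Schmidt norm.

Let $V$ be the space of finitely supported real functions on $T$, and $1_t$ the indicator of $t$. For $z,z'\in V$ put $f(z)=\sum z_tf(t)$ and $K(z,z')=\sum z_sz'_tK(s,t)$. We call $z$ *local* if its support is a clique. Then $\operatorname{sd}(z)=K_\Omega(z,z)^{1/2}$ is determined by the partial covariance.

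## 3. Admissible Functions and the Set of Completions

**Definition 3.1 (Admissible Function).** A function $f:T\to\mathbb R$ is *admissible* for $K_\Omega$ if $f|_J\in\mathscr B(K_J)$ for every clique $J$. Equivalently, $K_\Omega-f\otimes f$ is a partial covariance.

The dual object is the seminorm
$$\|z\|_\Omega=\inf\Big\{\sum_{j=1}^k\operatorname{sd}(z_j):\ z=z_1+\dots+z_k,\ \text{each } z_j\text{ local}\Big\}.$$
A function $f$ is admissible exactly when $|f(z)|\le\|z\|_\Omega$ for all $z\in V$. By the Hahn–Banach theorem, for every $S\subset T$,
$$\inf\{\|z-y\|_\Omega:\operatorname{supp}y\subset S\}=\max\{f(z):f\text{ admissible},\ f|_S=0\}.\tag{3.1}$$

**Theorem 3.2 (Description of All Completions).** *Let $K_\Omega$ be a partial covariance on a chordal domain.*

(a) *A function is admissible if and only if it belongs to $\mathscr B(K)$ for some completion $K$.*

(b) *The maximum of $K(z,z)$ over all completions is $\|z\|_\Omega^2$. Hence, with $v=K_\Omega(s,s)+K_\Omega(t,t)$, the possible values of $K(s,t)$ form the interval*
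$$\Big[\tfrac12\big(v-\|1_s-1_t\|_\Omega^2\big),\ \tfrac12\big(\|1_s+1_t\|_\Omega^2-v\big)\Big].$$

(c) *Suppose that $\Omega=\Omega_\delta$ and that $K_\Omega$ is continuous. Fix a dense sequence $(t_j)$ in $I$ and put $R_0=K_\Omega$. For $j\ge1$ choose $\varphi_j$ admissible for $R_{j-1}$ with $\varphi_j(t_j)=R_{j-1}(t_j,t_j)^{1/2}$, taking $\varphi_j=0$ if this number is zero, and put $R_j=R_{j-1}-\varphi_j\otimes\varphi_j$. A choice is available at every step, and $(\varphi_j)\mapsto\sum_j\varphi_j\otimes\varphi_j$ is a bijection from these sequences onto $\mathscr C(K_\Omega)$.*

Part (c) is a Cholesky factorisation that consults only the windows. Its parameters range over convex sets that depend on earlier choices, unlike the free contractions available on serrated domains [21, Section 6].

## 4. Criteria for Unique Completion

Call $f$ and $g$ *separated* if $f\otimes g=0$ on $\Omega$. Equivalently, on each clique one of them vanishes identically. Define
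$$w(s,t)=\max\{K(s,t)-K'(s,t):K,K'\in\mathscr C(K_\Omega)\},$$
$$\eta(s,t)=\max\{f(s)g(t):f,g\text{ admissible and separated}\}.$$
The second maximum exists by pointwise compactness, and is at most $\sigma(s,t)=\{K_\Omega(s,s)K_\Omega(t,t)\}^{1/2}$.

**Theorem 4.1 (Size of the Ambiguity).** *For every partial covariance on a chordal domain, at every pair $(s,t)$,*
$$2\eta\ \le\ w\ \le\ 10\,\eta\,\log\frac{e\sigma}{\eta},$$
*where the right side is zero if $\eta=0$.*

No regularity is assumed, and the constants do not depend on $T$ or $\Omega$.

On a band, $\eta$ can be written in terms of prediction. Put
$$\rho_x(t)=\inf\{\|1_t-y\|_\Omega:\operatorname{supp}y\subset W_x\}.$$
If a process $X$ has covariance $K_\Omega$ on the band, then $\rho_x(t)$ is the infimum of $\sum_j\operatorname{sd}(Y_{j-1}-Y_j)$ over chains $X_t=Y_0,Y_1,\dots,Y_k$. Each difference $Y_{j-1}-Y_j$ must be a linear combination of values from one window, and $Y_k$ a linear combination of values from $W_x$. Thus $\rho_x(t)$ is the error of predicting $X_t$ from $W_x$ by steps that can each be checked on the band.

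**Theorem 4.2 (Unique Completion).** *For a partial covariance on a chordal domain, the following are equivalent.*

(I) *The completion is unique.*

(II) *There is no separated pair of nonzero admissible functions.*

(III) *The seminorm $\|\cdot\|_\Omega$ satisfies the parallelogram law.*

*If $\Omega=\Omega_\delta$ and $K_\Omega$ is continuous, then for $t>s+\delta$,*
$$\eta(s,t)=\sup_{s<x<t-\delta}\rho_x(s)\,\rho_x(t),\tag{4.1}$$
*and the three statements are equivalent to the following.*

(IV) *For each $x\in(0,1-\delta)$, the function $\rho_x$ vanishes on $[0,x)$ or on $(x+\delta,1]$.*

So a band identifies the covariance exactly when each window predicts, step by step, either its whole past or its whole future.

**Corollary 4.3 (Stationary Kernels).** *Let $K_\Omega(s,t)=F(s-t)$ be a continuous partial covariance on $\Omega_\delta$. The following are equivalent.*

(a) *$K_\Omega$ has only one completion on $I$, stationary or not.*

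(b) *$F$ has only one real positive-definite extension to $\mathbb R$.*

(c) *No function $t\mapsto e^{\lambda t}$ with $\lambda>0$ belongs to $\mathscr H(K_{[0,\delta]})$.*

The equivalence of (b) and (c) is Krein's criterion. The new statement is that it also excludes nonstationary completions.

**Example 4.4 (Serrated Subdomains Do Not Suffice).** Let $X$ be a Brownian bridge on $[0,\delta]$, extended periodically to $I$, and let $K$ be its covariance. Each $1_t-1_{t+\delta}$ is local with zero variance. Hence $\rho_x\equiv0$ and the band determines $K$.

Now let $\bigcup I_j^2\subset\Omega_\delta$ be serrated. Choose $x\in(0,1-\delta)$ which is neither a multiple of $\delta$ nor an endpoint of any $I_j$. Take a smooth $\delta$-periodic $\varphi\in\mathscr B(K)$, with $\varphi(x)\neq 0$, supported close enough to $x+\delta\mathbb Z$. Its parts to the left and right of $x+\delta/2$ are admissible and separated for the serrated domain. So no serrated subdomain determines $K$, and the sufficient condition in [21, Section 8] is not necessary.

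**Example 4.5 (The Logarithm Is Necessary).** Let $T=\{1,\dots,2k\}$ and $\Omega=\{|i-j|<k\}$. With $\xi_1,\dots,\xi_k$ orthonormal, put
$$X_i=\sum_{l=i}^k2^{l-k}\xi_l,\qquad X_{k+i}=\pm\sum_{l=1}^i2^{1-l}\xi_l\qquad(1\le i\le k).$$
Both signs give the same partial covariance, so $w(1,2k)\ge k2^{2-k}$.

Let $f,g$ be admissible and separated with $f(1)g(2k)\ne0$, and let $i\le k$ be the last point where $f\neq0$. Then $g(k+j)=0$ for $j<i$. Consequently $f(1)^2\le\sum_{l\le i}4^{l-k}$ and $g(2k)^2\le\sum_{l\ge i}4^{1-l}$, which gives $\eta\le\frac43 2^{1-k}$. Since $1\le\sigma\le\frac43$, we have $w\ge\frac32\eta\log(e\sigma/\eta)$, while $\eta/\sigma\to0$ as $k\to\infty$.

**Remark 4.6 (Chordality Is Necessary).** Suppose that $\Omega$ has a chordless cycle $t_1,\dots,t_k$ with $k\ge4$. Represent $X_{t_j}$ by the planar unit vector of angle $j\pi/k$, and set the other variables to zero. The equality case of the spherical triangle inequality makes the completion unique (compare [19]). Yet small multiples of $1_{t_1}$ and $1_{t_3}$ are admissible and separated.

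## 5. Estimation from an Inexact Partial Covariance

### 5.1. The Optimal Accuracy

Let $K$ be a continuous covariance on $I$ and $\Omega=\Omega_\delta$. For a kernel $D$, let $\|D\|_{\rm op}$ be its operator norm on $L^2(I)$, and $\|D\|_\delta$ the supremum of the operator norms of its restrictions to the squares $W_x^2$. Note that $\|D\|_\delta\le\|D\|_{L^2(\Omega)}$. The ambiguity left by an error $\varepsilon$ on the band is
$$\omega_K(\varepsilon)=\sup\{\|K'-K\|_{\rm op}:K'\text{ a continuous covariance},\ \|K'-K\|_\delta\le\varepsilon\}.$$

Let $\mathscr A_\varepsilon$ be the set of $f\in L^2(I)$ whose $L^2(W_x)$-distance from $\mathscr B(K)$ is at most $\sqrt\varepsilon$ for every $x$. Put
$$\eta_K(\varepsilon)=\sup_{0<x<1-\delta}\ \sup\big\{\|f\|_2\|g\|_2:\ f,g\in\mathscr A_\varepsilon,\ f=0\text{ on }[x,1],\ g=0\text{ on }[0,x+\delta]\big\}.$$
As in (4.1), the inner supremum is a product of two one-sided extremal problems for functions of one variable.

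**Theorem 5.1 (Stability).** *There is a universal constant $C$ such that, for all $K$, $\delta$ and $\varepsilon>0$,*
$$\frac{\eta_K(\varepsilon)}{12}\le\omega_K(\varepsilon)\le C\,\eta_K(\varepsilon)\log\Big(e+\frac{\|K\|_{\rm op}}{\delta\,\eta_K(\varepsilon)}\Big).$$
*Indeed, there are continuous covariances $K_\pm$ which coincide on $\Omega$ and satisfy $\|K_\pm-K\|_\delta\le\varepsilon$ and $\|K_+-K_-\|_{\rm op}\ge\eta_K(\varepsilon)/6$. Moreover, $\eta_K(\varepsilon)\to0$ as $\varepsilon\to0$ if and only if $K|_\Omega$ has a unique completion.*

### 5.2. The Estimator and Its Rate

Let $\hat K_\Omega$ be any estimator of $K$ on the band. Define $\hat K$ to be a continuous covariance on $I$ that minimises $\|\hat K-\hat K_\Omega\|_{L^2(\Omega)}$ to within $1/n$. A measurable choice can be made from a countable dense family. Put $\varepsilon_n=\|\hat K_\Omega-K\|_{L^2(\Omega)}+1/n$.

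**Corollary 5.2 (Consistency and Rate).** *We have $\|\hat K-K\|_{\rm op}\le\omega_K(2\varepsilon_n)$. If $K|_\Omega$ has a unique completion and $\varepsilon_n\to0$ in probability, then $\hat K\to K$ in probability in $L^2(I^2)$.*

The bound also holds with $\|\cdot\|_\delta$ in place of the $L^2(\Omega)$ norm in both definitions. In that error model, the pair $K_\pm$ shows that no procedure can improve on it by more than the logarithm, even one that knows the truth to be $\varepsilon$-close to $K$ on the band. Positivity is therefore the only regularisation that the completion step needs.

### 5.3. The Canonical Completion

When uniqueness fails, Waghmare and Panaretos [21] propose to estimate the canonical completion. Let $\Omega=\bigcup_{j=1}^mI_j^2$, where the intervals cover $I$, their left and right endpoints increase strictly, and each $J_p=I_p\cap I_{p+1}$ has positive length. Let $X$ have a continuous covariance $K_\star$, write $X(u)=\int uX$, and let $\Pi_p$ project onto the closed span of $\{X_t:t\in J_p\}$. The canonical completion is characterised [21, Section 4] by
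$$\operatorname{Cov}\big(X(u)-\Pi_pX(u),\,X(v)-\Pi_pX(v)\big)=0\tag{5.1}$$
for all $p$, all $u$ supported in $\bigcup_{j\le p}I_j$ and all $v$ supported in $\bigcup_{j>p}I_j$. Its regularity is measured by
$$r(\varepsilon)=\max_p\ \sup_{\|u\|_2\le1}\ \min_{y\in L^2(J_p)}\big\{\operatorname{Var}(\Pi_pX(u)-X(y))+\varepsilon\|y\|_2^2\big\}.$$
This tends to zero with $\varepsilon$, because $u\mapsto X(u)$ is compact.

Suppose that $\hat K_\Omega$ is symmetric, with error at most $\varepsilon$ in operator norm on each $I_j^2$. Then $G=\hat K_\Omega+2\varepsilon\,\mathrm{Id}$ defines an inner product on each $L^2(I_j)$. Let $T_p:L^2(I_p)\to L^2(J_p)$ be the $G$-orthogonal projection. With $I_0=\emptyset$, define a symmetric operator, for $u\in L^2(I_i\setminus I_{i-1})$ and $v\in L^2(I_j\setminus I_{j-1})$, by
$$\hat K_\star(u,v)=\begin{cases}\hat K_\Omega(u,v),&i=j,\\ G(T_{j-1}\cdots T_iu,\,v),&i<j.\end{cases}$$

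**Theorem 5.3 (Rate for the Canonical Completion).** *We have*
$$\|\hat K_\star-K_\star\|_{\rm op}\le72\,m^3\,(r(\varepsilon)+\varepsilon).$$
*The order in $\varepsilon$ is optimal in the following sense. If $m\ge2$ and $\theta,\varepsilon\in(0,1]$, there are two canonical covariances, both with $r(\lambda)\le C_\Omega\lambda^\theta$ for all $\lambda\le1$, at distance $\varepsilon$ in $L^2(\Omega)$ and at distance at least $\varepsilon^\theta/2$ in operator norm.*

The hypothesis differs from the spectral one in [21, Section 7], and under it $m$ affects only the constant. For Brownian motion, approximating the endpoint values of $J_p$ by local averages gives $r(\varepsilon)=O(\sqrt\varepsilon)$, so the exponent is $1/2$ for every $m$. This agrees with the insensitivity to $m$ seen in the simulations of [21]. Estimation under the ordinary Markov property is treated in [18].

## 6. Minimax Estimation from Sample Path Fragments

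Suppose that we observe the times $T_{ij}$ and the values
$$Y_{ij}=X_i(T_{ij})+\xi_{ij},\qquad1\le i\le n,\quad1\le j\le N,$$
where $N\ge2$ is fixed. The $X_i$ are centred Gaussian processes with covariance $K$, and the $\xi_{ij}$ are centred Gaussian errors with a fixed positive variance. The vectors $(T_{ij})_{j\le N}$ are identically distributed, with $|T_{ij}-T_{ik}|\le\delta$. All processes, errors and time vectors are independent. We assume that $(T_{i1},T_{i2})$ has a known density $q$, bounded below on $\Omega_\delta$.

For $a,M>0$, let $\mathscr S$ be the class of covariances $K\preceq MC_a$ on $I$, where $C_a(s,t)=\{(s-t)^2+4a^2\}^{-1}$. The spectral density of $C_a$ is proportional to $e^{-2a|\xi|}$. Hence for $K\in\mathscr S$ the elements of $\mathscr B(K)$ extend to a bounded subset of the Hardy space $H^2$ of the strip $|\operatorname{Im}z|<a$. For $u\ge\delta$ define
$$h(u)=\frac{\int_u^\infty\big(\cosh\frac{\pi v}{2a}-\cosh\frac{\pi\delta}{2a}\big)^{-1/2}dv}{\int_\delta^\infty\big(\cosh\frac{\pi v}{2a}-\cosh\frac{\pi\delta}{2a}\big)^{-1/2}dv},\qquad\gamma=h(1)\in(0,1).$$

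Let $(\psi_k)$ be an orthonormal basis in $L^2(\Omega_\delta)$ of the polynomials of degree at most $\lceil\log^2n\rceil$ in each variable. Let $\hat K$ be the estimator of Section 5.2 built from
$$\hat K_\Omega=\sum_k\Big(\frac1n\sum_{i=1}^nY_{i1}Y_{i2}\frac{\psi_k(T_{i1},T_{i2})}{q(T_{i1},T_{i2})}\Big)\psi_k.$$

**Theorem 6.1 (Minimax Rate).** *There are $c,C>0$ such that, for all large $n$,*
$$\frac{c\,n^{-\gamma/2}}{\log n}\le\inf_{\tilde K}\sup_{K\in\mathscr S}\mathbb E\|\tilde K-K\|_{\rm op}\le\sup_{K\in\mathscr S}\mathbb E\|\hat K-K\|_{L^2(I^2)}\le C\,n^{-\gamma/2}\log^{10}n,$$
*where the infimum is over all estimators.*

The estimator $\hat K$ uses neither $a$ nor $M$, and it searches over all continuous covariances. Up to logarithms, nothing is gained by restricting that search to analytic ones.

## 7. Proofs

### 7.1. Admissible Functions and the Set of Completions

*Proof of Theorem 3.2.* (a) If $f$ is admissible, complete $K_\Omega-f\otimes f$ by (F1) and add $f\otimes f$. The converse follows from (F3).

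(b) The triangle inequality gives $K(z,z)^{1/2}\le\|z\|_\Omega$ for each completion. By (3.1) some admissible $f$ has $f(z)=\|z\|_\Omega$, and a completion with $f\otimes f\preceq K$ gives equality. For the interval, take $z=1_s\pm1_t$ and use convexity.

(c) If $R_{j-1}(t_j,t_j)>0$, any completion $R$ of $R_{j-1}$ provides the choice $R(t_j,\cdot)/R(t_j,t_j)^{1/2}$.

For any sequence of choices, $K=\sum\varphi_j\otimes\varphi_j$ converges pointwise. The remainder $R_\infty=K_\Omega-K|_\Omega$ is a partial covariance dominated by $K_\Omega$ on each window. Hence $R_\infty(t,t)^{1/2}$ is continuous. It vanishes at every $t_j$, so $R_\infty=0$ and $K$ is a completion.

For $i>j$ we have $\varphi_i(t_j)=0$. The column of $K-\sum_{i<j}\varphi_i\otimes\varphi_i$ at $t_j$ is therefore $\varphi_j(t_j)\varphi_j$, which proves injectivity. Conversely, the successive normalised columns of a given completion form a permitted sequence. The remainder is a covariance with zero diagonal, and so vanishes. ∎

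### 7.2. Criteria for Unique Completion

Let $f,g$ be admissible and separated. Then $f+g$ and $f-g$ are admissible, and their tensor squares agree on $\Omega$. Take a completion $K_0$ of $K_\Omega-(f+g)\otimes(f+g)$. Both kernels $K_\pm=K_0+(f\pm g)\otimes(f\pm g)$ complete $K_\Omega$, and
$$K_+-K_-=2(f\otimes g+g\otimes f).\tag{7.1}$$

The converse direction rests on the following lemma.

**Lemma 7.1.** *Let $T=C_1\cup\dots\cup C_m$ be finite and $\Omega=\bigcup C_i^2$. Suppose that for each $t$ the indices $i$ with $t\in C_i$ form an interval $[\alpha(t),\beta(t)]$. Let $D$ be the difference of two completions of $K_\Omega$, and put*
$$\Gamma(s,t)=D(s,t)\,\mathbf 1\{\beta(s)<\alpha(t)\},$$
*so that $D=\Gamma+\Gamma^\top$. Let $u,v\in V$ and $0\le\eta\le\sigma$ satisfy $\|u\|_\Omega\|v\|_\Omega\le\sigma$. Suppose that, for every $i$, we have $f(u)g(v)\le\eta$ for all admissible $f$ supported in $\{\beta\le i\}$ and all admissible $g$ supported in $\{\alpha>i\}$. Then*
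$$|\Gamma(u,v)|\le10\,\eta\log(e\sigma/\eta).$$

*Proof.* **Step 1.** We show that triangular truncation is bounded:
$$|\Gamma(z,z')|\le2\|z\|_\Omega\|z'\|_\Omega.\tag{7.2}$$
Pairwise intersecting intervals have a common point, so each clique lies in some $C_i$. Let $z$ be supported in $C_i$ and $z'$ in $C_j$.

If $i\ge j$, then $\beta(s)\ge\alpha(t)$ on $C_i\times C_j$, and $\Gamma(z,z')=0$. If $i<j$, each pair $(s,t)\in C_i\times C_j$ either lies in $\Omega$ or satisfies $\beta(s)<\alpha(t)$. Then $\Gamma(z,z')=D(z,z')$, which is at most $2\operatorname{sd}(z)\operatorname{sd}(z')$ in modulus by the Cauchy–Schwarz inequality. Summing over local decompositions proves (7.2).

**Step 2.** Let $A_i$ and $B_i$ be the subspaces of $V$ supported in $\{\beta>i\}$ and $\{\alpha\le i\}$ respectively. Then
$$V=A_0\supset\dots\supset A_m=\{0\},\qquad\Gamma(A_{i-1},B_i)=0.$$
Put $a_i=\operatorname{dist}(u,A_i)$ and $b_i=\operatorname{dist}(v,B_i)$ in the seminorm $\|\cdot\|_\Omega$. By (3.1), $a_ib_i\le\eta$. By (7.2),
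$$|\Gamma(z,v)|\le2\|z\|_\Omega\,b_{i+1}\qquad(z\in A_i,\ i<m).\tag{7.3}$$

**Step 3.** Fix a nearest point $u_i\in A_i$ to $u$ for each $i$. For $j\ge0$ let $i_j$ be the largest $i$ with $a_i\le e^{-j}\|u\|_\Omega$. It exists because $a_0=0$. We have $m=i_0\ge i_1\ge\cdots$ and $u_m=0$, so for every integer $k\ge0$,
$$u=(u-u_{i_k})+\sum_{j=1}^k(u_{i_j}-u_{i_{j-1}}).$$
The $j$th summand is zero if $i_j=i_{j-1}$. Otherwise $i_j<m$, and the summand lies in $A_{i_j}$. By the maximality of $i_j$, its seminorm is at most
$$(1+e)e^{-j}\|u\|_\Omega\le4a_{i_j+1}.$$
By (7.3) it contributes at most $8a_{i_j+1}b_{i_j+1}\le8\eta$ to $|\Gamma(u,v)|$. Applying (7.2) to the first term, we obtain
$$|\Gamma(u,v)|\le2e^{-k}\sigma+8k\eta.$$
Take $k=\lceil\log(\sigma/\eta)\rceil$ if $\eta>0$, and let $k\to\infty$ otherwise. ∎

*Proof of Theorem 4.1.* If $f,g$ are separated and $f(s)\ne0$, then $g(s)=0$. So (7.1) gives $w\ge2\eta$. For the upper bound we may assume $(s,t)\notin\Omega$.

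First let $T$ be finite. In the tree of (F2), take a path $C_1,\dots,C_m$ with $s\in C_1$ and $t\in C_m$. Restrict two given completions to $\bigcup C_i$ and apply Lemma 7.1 with $u=1_s$ and $v=1_t$. Since $\alpha(s)=1$ and $s,t$ share no clique, $\Gamma(s,t)=D(s,t)$. It remains to show that each pair $f,g$ in the lemma extends to an admissible separated pair on $T$, so that $f(s)g(t)\le\eta(s,t)$.

Add the other maximal cliques one at a time, moving away from the path. When a clique $C$ is attached to its neighbour $C'$, the points of $C$ already treated are those of $C\cap C'$. By (F3), $f|_{C\cap C'}$ extends to an element of $\mathscr B(K_C)$. Choose the zero extension if this restriction is zero, and treat $g$ in the same way. One of $f,g$ vanishes on $C'$, and hence on $C$. The extensions are thus admissible and separated.

For general $T$, let $\eta_S$ be the value of $\eta(s,t)$ for the restriction to a finite set $S\ni s,t$. The finite case gives $w\le10\eta_S\log(e\sigma/\eta_S)$. Extend maximising pairs by zero. They are bounded pointwise by the standard deviations, so they have a pointwise cluster point as $S$ increases. Admissibility and separation are closed conditions, each involving finitely many points at a time. Hence $\eta_S$ decreases to $\eta(s,t)$, and the bound passes to the limit. ∎

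*Proof of Theorem 4.2.* Statement (I) says that $w\equiv0$ and (II) says that $\eta\equiv0$, so they are equivalent by Theorem 4.1. By Theorem 3.2(b), (I) implies (III). The same result gives
$$2w(s,t)=\|1_s+1_t\|_\Omega^2+\|1_s-1_t\|_\Omega^2-2\|1_s\|_\Omega^2-2\|1_t\|_\Omega^2,$$
so (III) implies (I).

Now consider the band. Admissible functions are continuous, since $|f(s)-f(t)|\le\operatorname{sd}(1_s-1_t)$ for $|s-t|\le\delta$. By (3.1), $\rho_x(t)$ is the maximum of $f(t)$ over admissible $f$ vanishing on $W_x$. If $f$ and $g$ are two such functions, then $f\mathbf 1_{[0,x]}$ and $g\mathbf 1_{[x+\delta,1]}$ are admissible and separated. This proves the inequality $\ge$ in (4.1).

Conversely, let $f,g$ be admissible and separated with $f(s)g(t)\neq0$. Put $x=\sup\{s'\le t:f(s')\ne0\}$. As $f$ vanishes on $[t-\delta,t]$, we have $s<x\le t-\delta$ and $f=0$ on $W_x$. Separation and continuity give $g=0$ on $W_x$, so $x+\delta<t$. Hence $f(s)g(t)\le\rho_x(s)\rho_x(t)$. This proves (4.1), by which (IV) is equivalent to $\eta\equiv0$. ∎

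*Proof of Corollary 4.3.* Consider $F(s-t)$ also on the band of the whole line. The proof of (4.1) applies there. If that problem has several completions, there are nonzero admissible functions $f$ and $g$ vanishing on a right and a left half-line respectively. Their translates are admissible.

(a)⇒(b). If (b) fails, such $f,g$ exist. Translate them so that $\sup\{f\ne0\}=(1-\delta)/2$ and $\inf\{g\ne0\}=(1+\delta)/2$. Their restrictions to $I$ are nonzero and separated, so (a) fails.

(b)⇒(c). This is Krein's theorem [13, 14]. If $e^{\lambda t}\in\mathscr H(K_{[0,\delta]})$, differentiation is skew-symmetric in that space with deficiency indices $(1,1)$, and its distinct skew-adjoint extensions give distinct extensions of $F$. Two of these are real, because the defect vectors $e^{\pm\lambda t}$ are real.

(c)⇒(a). Two completions on $I$ extend to two completions on $\mathbb R$, by (F1) applied to the union of the band and $I^2$. So if (a) fails, there is a function $g$ as above. It is bounded, and $\hat g(\lambda)=\int e^{-\lambda x}g(x)\,dx\ne0$ for some $\lambda>0$. For $z$ supported in $[0,\delta]$,
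$$\Big|\hat g(\lambda)\sum_tz_te^{\lambda t}\Big|=\Big|\int e^{-\lambda x}\sum_tz_t\,g(x+t)\,dx\Big|\le C\operatorname{sd}(z).$$
Indeed, the inner sum is bounded by $\operatorname{sd}(z)$ and vanishes on a fixed left half-line. Hence $e^{\lambda t}\in\mathscr H(K_{[0,\delta]})$. ∎

### 7.3. Estimation from an Inexact Partial Covariance

Put $\ell=\lceil1/\delta\rceil$. We shall use the inequalities
$$\eta_K(c\varepsilon)\le c\,\eta_K(\varepsilon),\qquad\omega_K(c\varepsilon)\le c\,\omega_K(\varepsilon)\quad(c\ge1),\qquad\ell\varepsilon\le8\,\eta_K(\varepsilon).\tag{7.4}$$
The first two follow on replacing $f$ by $f/\sqrt c$ and $K'$ by $K+(K'-K)/c$. For the third, take $x=(1-\delta)/2$. If $\delta\le1/2$, use $f,g$ equal to $\sqrt{\varepsilon/\delta}$ on their permitted supports. Otherwise use $f,g$ of norm $\sqrt\varepsilon$.

*Proof of Theorem 5.1.* Write $\eta=\eta_K(\varepsilon)$.

**Lower bound.** By approximation in $L^2$, there are an $x$ and continuous $f,g\in\mathscr A_{2\varepsilon}$, vanishing on $[x,1]$ and $[0,x+\delta]$ respectively, with $\|f\|_2\|g\|_2\ge\eta/2$.

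For each window choose $F\in\mathscr B(K)$ and a continuous cutoff $\chi$, equal to one on a neighbourhood of the window, such that $\|\chi(f-F)\|_2^2\le3\varepsilon$. By compactness, finitely many of the functions $\chi(f-F)$ serve for all windows. Do the same for $g$, and let $P$ be the continuous kernel of the orthogonal projection onto the span of the functions selected.

On each window, $f$ and $g$ agree with elements of $\mathscr B(K)+\mathscr B(3\varepsilon P)$. By (F3), $f/\sqrt6$ and $g/\sqrt6$ are admissible for $(K+\varepsilon P)|_\Omega$. They are separated, so (7.1) gives completions $K_\pm$ of this partial covariance with
$$\|K_+-K_-\|_{\rm op}=\tfrac13\|f\|_2\|g\|_2\ge\eta/6.$$
Both satisfy $\|K_\pm-K\|_\delta\le\varepsilon$, and hence $\omega_K(\varepsilon)\ge\eta/12$.

**Upper bound.** Let $D=K'-K$ satisfy $\|D\|_\delta\le\varepsilon$. Restrict all kernels to the grid $\{1/p,\dots,(p-1)/p\}$, with $p$ large. Write $|\cdot|$ for the Euclidean and spectral norms. By uniform continuity, $|D|/p\to\|D\|_{\rm op}$, and eventually every clique block of $D$ has norm at most $2\varepsilon p$.

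Thus $2\varepsilon p\,\mathrm{Id}-D$ is a partial covariance on the discrete band. By (F1) and (F4) it has a completion $E$ with $|E|\le4\ell\varepsilon p$. The covariances
$$K_1=K'+E,\qquad K_2=K+2\varepsilon p\,\mathrm{Id}$$
agree on the band. We apply Lemma 7.1 to $K_1-K_2$, with the maximal cliques ordered from left to right. Note that
$$|D|\le2|\Gamma|+4\ell\varepsilon p.\tag{7.5}$$
Let $u,v$ be Euclidean unit vectors. Splitting each into $\ell$ local pieces gives
$$\|u\|_\Omega\|v\|_\Omega\le\ell|K_2|\le\ell p(\|K\|_{\rm op}+3\varepsilon).$$

Next let $f,g$ be nonzero functions as in the lemma, and let $x$ be the last grid point where $f\ne0$. Then $g$ is supported beyond $x+\delta$. Let $\tilde f$ equal $f(t)$ on $(t-1/p,t]$ and $\tilde g$ equal $g(t)$ on $[t,t+1/p)$, both being zero elsewhere. They vanish almost everywhere on $[x,1]$ and $[0,x+\delta]$ respectively.

On the grid points of a window, (F3) gives $f=F+f_0$ with $F\in\mathscr B(K)$ and $|f_0|^2\le2\varepsilon p$. At most one further cell overlaps the window, and there $f(t)^2\le K(t,t)+2\varepsilon p$. As $\mathscr B(K)$ is bounded and equicontinuous, the squared $L^2$ distance from $\tilde f$ to $F$ on the window is at most $4\varepsilon+o(1)$, uniformly in $f$ and the window. The same holds for $g$. Hence $\tilde f,\tilde g\in\mathscr A_{5\varepsilon}$ for large $p$, and (7.4) gives
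$$f(u)g(v)\le|f||g|=p\|\tilde f\|_2\|\tilde g\|_2\le5p\eta.$$
The lemma now yields
$$\frac{|\Gamma|}p\le50\,\eta\log\Big(e\max\Big\{1,\frac{\ell(\|K\|_{\rm op}+3\varepsilon)}{5\eta}\Big\}\Big).$$
Insert this in (7.5), use $\ell\varepsilon\le8\eta$ and $\ell\le2/\delta$, and let $p\to\infty$.

**The limit.** If $\eta_K(\varepsilon)\to0$, then $\omega_K(\varepsilon)\to0$, which forces uniqueness. Otherwise there are $\varepsilon_k\to0$, cuts $x_k\to x$ and corresponding $f_k,g_k\in\mathscr A_{\varepsilon_k}$ whose product of norms stays away from zero. By compactness of $\mathscr B(K)$, a subsequence converges in $L^2(I)$ to nonzero $f,g$. On every window these agree almost everywhere with elements of $\mathscr B(K)$, so they have continuous admissible versions. They vanish on $[x,1]$ and $[0,x+\delta]$ respectively, and Theorem 4.2 gives non-uniqueness. ∎

*Proof of Corollary 5.2.* Since $K$ competes in the minimisation, $D=\hat K-K$ satisfies $\|D\|_\delta\le\|D\|_{L^2(\Omega)}\le2\varepsilon_n$. This gives the bound, and with Theorem 5.1 it gives consistency in operator norm.

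Divide $I$ into $\ell$ equal intervals. Let $P$ project onto the functions that are polynomials of degree at most $d$ on each, and put $Q=\mathrm{Id}-P$. Write $D=PD+QDP+Q\hat KQ-QKQ$ and apply (F4) to $Q\hat KQ$. This gives
$$\|D\|_{L^2(I^2)}\le2\sqrt{\ell(d+1)}\,\|D\|_{\rm op}+(\ell+1)\|QKQ\|_{L^2(I^2)}+2\ell\varepsilon_n.\tag{7.6}$$
Let $n\to\infty$ and then $d\to\infty$. ∎

*Proof of Theorem 5.3.* Put $R=r(\varepsilon)+\varepsilon$. It suffices to bound the error on each block by $72m^2R$, and this is clear on the diagonal blocks. Fix unit vectors $u,v$ in blocks $i<j$.

For $i\le p<j$, put $U_p=\Pi_pX(u)$ and $V_p=\Pi_pX(v)$. Let $y_p,z_p\in L^2(J_p)$ be the minimisers in the definition of $r$ for $u$ and $v$. Also put $y_{i-1}=u$, $U_{i-1}=X(u)$, $z_j=v$ and $V_j=X(v)$. All these vectors have $L^2$ norm at most $\sqrt{R/\varepsilon}$, and all differences $U_p-X(y_p)$ and $V_p-X(z_p)$ have variance at most $R$.

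By (5.1), $U_{p-1}-U_p$ and $V_{p+1}-V_p$ are orthogonal to the range of $\Pi_p$. So if $b$ is either $y_{p-1}-y_p$ or $z_{p+1}-z_p$, then $\Pi_pX(b)$ has standard deviation at most $2\sqrt R$. On each of the intervals, $\varepsilon\,\mathrm{Id}\preceq G-K_\star\preceq3\varepsilon\,\mathrm{Id}$. Therefore, for $y\in L^2(J_p)$,
$$|G(b,y)|\le2\sqrt R\,K_\star(y,y)^{1/2}+6\sqrt{R\varepsilon}\,\|y\|_2\le8\sqrt R\,\|y\|_G.\tag{7.7}$$
Put $\hat y_p=T_p\cdots T_iu$. Each $T_p$ is a $G$-contraction, so (7.7) and induction give $\|\hat y_p-y_p\|_G\le8m\sqrt R$.

For $B=G$ or $B=K_\star$, define
$$\mathcal L(B)=\sum_{p=i}^jB(y_{p-1},z_p)-\sum_{p=i}^{j-1}B(y_p,z_p).$$
The defining property of the projections, together with (5.1), gives by telescoping
$$\hat K_\star(u,v)-\mathcal L(G)=\sum_{p=i}^{j-1}G(\hat y_p-y_p,\,z_{p+1}-z_p),$$
$$K_\star(u,v)-\mathcal L(K_\star)=\sum_{p=i}^{j-1}\operatorname{Cov}\big(U_p-X(y_p),\,X(z_{p+1}-z_p)\big).$$
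These are bounded in modulus by $64m^2R$ and $2mR$ respectively. Finally $|\mathcal L(G)-\mathcal L(K_\star)|\le6mR$. Adding the three bounds proves the first assertion.

For the second, take continuous unit vectors $\phi,\psi,\chi$ supported in $I_1\setminus I_2$, $J_1\setminus I_3$ and $I_2\setminus I_1$, with $I_3=\emptyset$ if $m=2$. For $\kappa\in\{1,2\}$ let
$$X=\varepsilon^{\theta/2}\xi_1\phi+Z\psi+\varepsilon^{\theta/2}\xi_2\chi,$$
where $\operatorname{Var}\xi_i=1$, $\operatorname{Var}Z=\kappa\varepsilon$, $\operatorname{Cov}(\xi_i,Z)=\sqrt\varepsilon$ and $\operatorname{Cov}(\xi_1,\xi_2)=1/\kappa$.

The variables $\xi_1,\xi_2$ are uncorrelated given $Z$, so (5.1) holds at $J_1$. This overlap contributes at most $C\varepsilon^\theta\min(1,\lambda/\varepsilon)\le C\lambda^\theta$ to $r(\lambda)$. At later overlaps (5.1) holds because $X$ vanishes to the right of $I_2$. Only $\chi$ can be nonzero on them, so they contribute $O(\lambda)$. The two covariances differ by $\varepsilon\psi\otimes\psi$ on $\Omega$, and by $\varepsilon^\theta/2$ when tested against $\phi$ and $\chi$. ∎

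### 7.4. Minimax Estimation from Sample Path Fragments

Constants below may depend on the model, but not on $n$, $\varepsilon$ or $K\in\mathscr S$. Put
$$\Theta(z)=c_0\int_0^z\Big(\cosh\frac{\pi\delta}{2a}-\cosh\frac{\pi y}a\Big)^{-1/2}dy,$$
with $c_0$ chosen so that $\Theta(\delta/2)=\pi/2$. The substitution $\tanh(\pi y/2a)$ turns this into the Schwarz–Christoffel integral for a rectangle. Thus $\Theta$ maps $0<\operatorname{Im}z<a$ conformally onto $(-\frac\pi2,\frac\pi2)\times(0,b)$ for some $b>0$. It sends $[-\delta/2,\delta/2]$ to the bottom side, and
$$\Theta(\pm z)=\pm\tfrac\pi2+ib\,(1-h(2z))\qquad(z\ge\delta/2).\tag{7.8}$$
By reflection, $1-\operatorname{Im}\Theta/b$ is the harmonic measure of $[-\delta/2,\delta/2]$ in the strip $|\operatorname{Im}z|<a$. The harmonic measure of a window $W$ at a real point $s$ is therefore $h(\delta+2\operatorname{dist}(s,W))$. The function $h$ is decreasing and convex, because its integrand is positive and decreasing.

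**Lemma 7.2.** *For $K\in\mathscr S$ and small $\varepsilon$, we have $\eta_K(\varepsilon)\le C\varepsilon^\gamma\log^6(1/\varepsilon)$.*

*Proof.* Put $L=\log(1/\varepsilon)$. Let $H$ be the extension to the strip of a difference of two elements of $\mathscr B(K)$. Suppose that $\|H\|_{L^2(W')}\le2\sqrt\varepsilon$, where $W'$ is a subset of a window $W$ with $|W\setminus W'|\le c/L^2$. We claim that, for a small enough constant $c$,
$$|H(s)|\le CL\,\varepsilon^{h(\delta+2\operatorname{dist}(s,W))/2}\qquad(s\in\mathbb R).\tag{7.9}$$

By Bernstein's approximation theorem, $H$ is uniformly within $\sqrt\varepsilon$ on $W$ of a polynomial $P$ of degree $d=O(L)$. The Legendre expansion gives $\sup_WP^2\le(d+1)^2\delta^{-1}\int_WP^2$. For small $c$ this implies $\int_WP^2\le2\int_{W'}P^2$, and hence $\sup_W|H|\le CL\sqrt\varepsilon$.

Let $U$ be the Poisson integral of the boundary values of $|H|^2$. It majorises $|H|^2$ and is bounded on the real axis. The subharmonic function $\log|H|-U$ is nonpositive on the strip, and at most $\log(CL\sqrt\varepsilon)$ on $W$. The two-constants theorem gives (7.9).

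Now let $f\in\mathscr A_\varepsilon$ vanish on $[x,1]$. Choose $x=y_0>y_1>\dots>y_k=0$ with steps at most $c/L^2$ and $k=O(L^2)$. Let $F_j\in\mathscr B(K)$ be within $\sqrt\varepsilon$ of $f$ in $L^2(W_{y_j})$, with $F_0=0$. Estimate (7.9) applies to $F_j-F_{j-1}$ with $W=W_{y_j}$ and $W'=W_{y_j}\cap W_{y_{j-1}}$. Every point of every $W_{y_i}$ lies within distance $x$ of $W_{y_j}$. Summing over $j\le i$ gives
$$|F_i|\le CL^3\varepsilon^{h(\delta+2x)/2}\quad\text{on }W_{y_i}.$$
A bounded number of these windows cover $[0,x]$, so $\|f\|_2\le CL^3\varepsilon^{h(\delta+2x)/2}$.

By symmetry, $\|g\|_2\le CL^3\varepsilon^{h(2-\delta-2x)/2}$ for $g\in\mathscr A_\varepsilon$ vanishing on $[0,x+\delta]$. Convexity gives $h(\delta+2x)+h(2-\delta-2x)\ge2h(1)$, and the lemma follows. ∎

*Proof of Theorem 6.1.* **Upper bound.** Put $d=\lceil\log^2n\rceil$, and let $P_d$ project onto polynomials of degree at most $d$. The operator $K^{1/2}$ maps the unit ball into $\mathscr B(K)$. So Bernstein's theorem gives $\|(\mathrm{Id}-P_d)K^{1/2}\|_{\rm op}\le Ce^{-cd}$, and hence $\|K-P_dKP_d\|_{L^2(I^2)}\le Ce^{-cd}$.

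Each of the $(d+1)^2$ coefficients of $\hat K_\Omega$ is unbiased, with variance at most $C/n$. Thus $\mathbb E\varepsilon_n\le\bar\varepsilon:=Cn^{-1/2}\log^2n$. By (7.4), $\omega_K(2\varepsilon_n)\le(1+2\varepsilon_n/\bar\varepsilon)\,\omega_K(\bar\varepsilon)$. Corollary 5.2, Theorem 5.1 and Lemma 7.2 now give
$$\mathbb E\|\hat K-K\|_{\rm op}\le3\,\omega_K(\bar\varepsilon)\le Cn^{-\gamma/2}\log^9n.$$
The $L^2$ bound follows from (7.6) with the same $d$.

**Lower bound.** Let $k$ be a multiple of $4$ and put $F_k=\cos(k\Theta)/\cosh(kb)$. By (7.8), $F_k$ is real and even on $\mathbb R$. It extends by reflection to the strip $|\operatorname{Im}z|<a$, where $|F_k|\le1$. The function $D(u)=e^{-u^2}F_k(u/2)$ satisfies
$$|D(u)|\le2e^{-kb}\quad(|u|\le\delta),\qquad D(u)\ge\tfrac1{2e}\,e^{-kb\,h(u)}\quad(\delta\le u\le1).$$
Shifting the contour of integration bounds its Fourier transform by $Ce^{-2a|\xi|}$, uniformly in $k$. So for a fixed small $c_1>0$, both kernels
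$$K_\pm(s,t)=\tfrac M2C_a(s,t)\pm c_1D(s-t)$$
belong to $\mathscr S$.

Given the times, the two covariance matrices of a fragment are bounded below by the noise variance, and their entries differ by $O(e^{-kb})$. The Kullback–Leibler divergence between the two laws of the sample is therefore at most $Cne^{-2kb}$. Take the least $k$ with $e^{-kb}\le n^{-1/2}$, so that this divergence is bounded and $k=O(\log n)$.

For $s\le1/k$ and $t\ge1-1/k$ we have $h(t-s)\le\gamma+C/k$. Testing against the normalised indicators of these two intervals gives
$$\|K_+-K_-\|_{\rm op}\ge\frac ck\,e^{-kb\gamma}\ge\frac{c'\,n^{-\gamma/2}}{\log n}.$$
Le Cam's two-point inequality completes the proof. ∎
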